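\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ve{\varepsilon}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\sumstar{\sideset{}{^*}\sum}


\begin{document}

\title{Moebius-Walsh correlation bounds with exponent $20/21$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the correlation of the Moebius function with any Walsh function on $[0,X)$ is $O(X^{20/21+\ve})$. The same holds for the Liouville function, and for arbitrary bounded products of functions of single binary digits. The main step is a new type-II estimate that makes no use of the weight of the Walsh function. Terms of small conductor are treated with the recent zero-free half-plane $\mathrm{Re}\,s>7/8$ for Dirichlet $L$-functions. Without that input, we obtain the same exponent in the theorem of Mauduit and Rivat on the parity of the binary digit sum of the primes.
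\end{abstract}
\maketitle

\noindent
{\bf \S0. Introduction}
\medskip

Let $X=2^\lambda$ and write the integers $0\le x<X$ in binary, $x=\sum_{j<\lambda}x_j2^j$. To $A\subset\{0,\dots,\lambda-1\}$ is attached the Walsh function
$$
w_A(x)=\prod_{j\in A}(-1)^{x_j}.\eqno{(0.1)}
$$
More generally, call $w:\Z\to\mathbb C$ a \emph{digital function of length $X$} if it vanishes outside $[0,X)$ and is given there by
$$
w(x)=\prod_{j<\lambda}\gamma_j(x_j),\qquad |\gamma_j(0)|,\,|\gamma_j(1)|\le1 .\eqno{(0.2)}
$$

Kalai asked whether the Moebius function $\mu$ is asymptotically orthogonal to the whole Walsh system. Green [Gr] treated sets $A$ of small size, and Bourgain [B] proved that for large $\lambda$
$$
\max_A\Big|\sum_{n<X}\mu(n)w_A(n)\Big|<X\,2^{-\lambda^{1/10}}.\eqno{(0.3)}
$$
Under GRH he obtained $X^{1-c/(\log\lambda)^2}$, which is still not a power saving. Banks and Shparlinski [B-S] pointed out an improvement for small $|A|$. Kalai, Kumar and Volk [K-K-V] extracted from [B] the saving $2^{-c|A|^2/\lambda}$ for $|A|\ge\lambda^{1/2}(\log\lambda)^2$, and Pozdnyakov [P] extended (0.3) to other bases. We know of no uniform bound in the literature better than (0.3).

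\begin{thm}
For every $\ve>0$,
$$
\max_{A\subset\{0,\dots,\lambda-1\}}\Big|\sum_{n<X}\mu(n)w_A(n)\Big|\ll_\ve X^{\frac{20}{21}+\ve}.\eqno{(0.4)}
$$
The same bound holds uniformly over all digital functions of length $X$, and also with the Liouville function in place of $\mu$.
\end{thm}

Digital functions stay digital when multiplied by $e(\theta x)$ or restricted to a dyadic interval. Hence in (0.4) one may also insert any factor $e(\theta n)$ and restrict $n$ to any arithmetic progression in $[0,X)$.

The case $A=\emptyset$ shows that any power saving requires a zero-free half-plane. We use the following result of the preprint [O, Theorem 1.1]; see also [L].
$$
\text{\it No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.}\eqno{(0.5)}
$$
This is our only non-classical input, and it enters only in \S3. It is not needed for the next statement, in which $s(n)$ is the sum of the binary digits of $n$.

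\begin{thm}
For every $\ve>0$,
$$
\sum_{n\le x}\Lambda(n)(-1)^{s(n)}\ll_\ve x^{\frac{20}{21}+\ve}.\eqno{(0.6)}
$$
\end{thm}

That (0.6) holds with some exponent less than $1$ is the theorem of Mauduit and Rivat [M-R]. In (0.4) one expects the exponent $\frac12$, which would contain the Riemann hypothesis. We do not reach it, and our argument gives nothing better than $\frac{20}{21}$ even under GRH.

The type-II bounds of [M-R] and [B] rest on the smallness of $\|\widehat w_A\|_\infty$, which is lost when $|A|$ is small. We proceed differently. In $w(mn)$ we vary only the leading digits of $m$ and the last digits of $n$. The two variables then interact only through a short window of digits of $mn$, and we are left with a large family of small matrices. A divisor estimate allows us to complete this family, after which Parseval's identity applies. This disposes of all frequencies of the window outside certain major arcs. Each remaining piece of $w$ has a gap in its digits, and there we use multiplicative characters and gain from both sides of the gap at once.

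Several ideas are borrowed. Discarding both high and low digits by two kinds of shifts is due to Mauduit and Rivat [M-R], [M-R2]. Averages of digital functions over Beatty sequences appear in [M-S]. Counting multiplicities and then completing a moment is the scheme of Burgess [Bu]. Lemma 1 and its use in type-I sums follow the approach of Fouvry and Mauduit [F-M] to the Thue-Morse sequence, and Lemma 2 is in the spirit of the hybrid bounds in [Ma].

We fix a small $\ve>0$, on which implied constants may depend, and take $X$ large. We write $U\lesssim V$ for $|U|\ll X^{C\ve}V$ with $C$ absolute. A star on a sum restricts it to reduced residues. The divisor bound is used freely.

\bigskip
\noindent
{\bf 1. Estimates on Fourier coefficients and dilates of digital functions}
\medskip

For $w$ digital of length $Y=2^\kappa$ put
$$
\widehat w(\theta)=\frac1Y\sum_xw(x)e(-\theta x)=\prod_{j<\kappa}\frac{\gamma_j(0)+\gamma_j(1)e(-2^j\theta)}2 .\eqno{(1.1)}
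$$
If $Y=Y_1Y_2$, we may cut $w$ into digital \emph{blocks} $w_1,w_2$ of lengths $Y_1,Y_2$. This means that $w(u+Y_1v)=w_1(u)w_2(v)$ for $0\le u<Y_1$, and then $\widehat w(\theta)=\widehat w_1(\theta)\widehat w_2(Y_1\theta)$. By Parseval,
$$
\sum_{k\bmod Y}|\widehat w(\theta+k/Y)|^2\le1.\eqno{(1.2)}
$$
If $p$ is a trigonometric polynomial of degree $O(D)$ and each arc of length $1/D$ contains at most $K$ of the points $\theta_i\in\R/\Z$, then
$$
\sum_i|p(\theta_i)|\ll KD\int_0^1|p|.\eqno{(1.3)}
$$
This follows from Gallagher's inequality $\sup_I|p|\le|I|^{-1}\int_I|p|+\int_I|p'|$ and Bernstein's inequality in $L^1$.

\begin{lemma}
For $w$ digital of length $Y$ and all $\theta$,
$$
\sum_{k\bmod Y}|\widehat w(\theta+k/Y)|\ll Y^{5/12}.\eqno{(1.4)}
$$
\end{lemma}

\begin{proof}
The sum is convex in each value $\gamma_j(i)$, so we may assume that these all have modulus $1$. Then $|\widehat w(\theta)|=\prod_j|\cos\pi(2^j\theta+a_j)|$ for some real $a_j$. Put $p(y)=1+\frac14|\sin\pi y|$ and $\theta_k=\theta+k2^{-\kappa}$. We claim that for all real $\theta,b,a_j$
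$$
\sum_{k\bmod2^\kappa}p(\theta_k+b)\prod_{j<\kappa}|\cos\pi(2^j\theta_k+a_j)|\le\frac54\Big(\frac43\Big)^\kappa .
$$
This is clear for $\kappa=0$. For $\kappa\geq1$ pair $\theta_k$ with $\theta_k+\frac12$. The factors with $j\ge1$ are the same at both points. With $u=\pi(\theta_k+a_0)$, $v=\pi(\theta_k+b)$ and $t=|\cos u|+|\sin u|$, the other factors add up to
$$
|\cos u|\big(1+\tfrac14|\sin v|\big)+|\sin u|\big(1+\tfrac14|\cos v|\big)\le t+\tfrac14\le1+\tfrac13t^2 .
$$
The last expression equals $\frac43p(2\theta_k+2a_0)$, so the claim follows by induction. Finally $p\ge1$ and $(4/3)^{12}<2^5$.
\end{proof}

\begin{lemma}
Let $w$ be digital of length $Y$ and let $R\le Y^{1/2}$ be a power of $2$. Then
$$
\sum_{\substack{r\le R\\ r\ \mathrm{odd}}}\ \sumstar_{a\bmod r}|\widehat w(a/r)|\ll(1+R^4/Y)^{5/12}.\eqno{(1.5)}
$$
\end{lemma}

\begin{proof}
Dropping factors from (1.1), we may assume $Y\le R^4$. Cut $w$ into blocks of lengths $Y_1=Y/R^2$, $Y_2=R^4/Y$, $Y_3=Y/R^2$. Then $|\widehat w(\theta)|\le|p_1(\theta)|+|p_2(Y_1\theta)|$, where
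$$
p_1(\theta)=\widehat w_1(\theta)^2\,\widehat w_2(Y_1\theta),\qquad p_2(\theta)=\widehat w_2(\theta)\,\widehat w_3(Y_2\theta)^2 .
$$
Both polynomials have degree $O(R^2)$. By (1.2) and (1.4), both have $L^1$-norm $\ll Y_1^{-1}Y_2^{-7/12}=R^{-2}Y_2^{5/12}$. The fractions $a/r$ are $R^{-2}$-separated, and multiplication by $Y_1$ permutes them because $r$ is odd. Apply (1.3).
\end{proof}

The next two lemmas say that a digital function correlates little with most of its dilates, first modulo a power of $2$ and then over the reals.

\begin{lemma}
Let $f$ be digital of length $q$, extended with period $q$. If $q\ge2$, assume that $f(x+q/2)=-f(x)$. Put
$\rho(s)=\varphi(q)^{-1}\sum^*_{x\bmod q}f(sx)\overline{f(x)}$. Then
$$
\sumstar_{s\bmod q}|\rho(s)|\ll q^{2/3}.\eqno{(1.6)}
$$
\end{lemma}

\begin{proof}
Assume $q\ge8$ and write $q=q_1\Delta$ with $q_1^3\le q<8q_1^3$. For $0\le u<q_1$ we have $f(u+q_1t)=f_1(u)F(t)$, where $F$ has period $\Delta$ and its Fourier coefficients $c(k)$ vanish for even $k$. Put
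$$
C(s,z)=\frac1\Delta\sum_{t\bmod\Delta}F(z+st)\overline{F(t)}=\sum_{k\bmod\Delta}c(k)\overline{c(sk)}\,e(kz/\Delta).
$$
Since only odd $k$ occur, $\sum^*_{s\bmod\Delta}\sum_{z\bmod\Delta}|C(s,z)|^2\le\Delta$. Also
$$
|\rho(s)|\le\frac2{q_1}\sum_{u<q_1,\ u\text{ odd}}|C(s,\lfloor su/q_1\rfloor)|.
$$
We count the pairs $(s,u),(s',u')$ for which the arguments of $C$ agree modulo $\Delta$. For these $s'=s+\Delta h$ with $h$ taken modulo $q_1$, and
$$
s(u-u')\equiv\Delta hu'+b\pmod q\quad\text{for some }|b|<q_1 .
$$
If $u=u'$ this forces $b=0$ and $h=0$, giving at most $qq_1$ pairs. Otherwise fix $u,u',h$ and let $d=(u-u',q)<q_1$. Then $d\mid b$, and each $b$ allows at most $d$ values of $s$. This gives $O(q_1^4)=O(qq_1)$ pairs. By Cauchy's inequality the sum (1.6) is $\ll q_1^{-1}(qq_1\Delta)^{1/2}=q/q_1$.
\end{proof}

\begin{lemma}
Let $g$ be digital of length $T\le X$ and put
$$
\Gamma(y)=\sum_zg(z)\phi(y-z),\eqno{(1.7)}
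$$
where $\phi^{(i)}(y)\ll_{i,B}(1+|y|)^{-B}$ for all $i,B\ge0$. Unless $T=1$, assume that $\widehat\phi$ is supported in $\frac12\le|\xi|\le2$. Then for integers $1\le k\le M\le X$
$$
\sum_{\substack{M\le m,m'<16M\\ m\equiv m'\ (k),\ m\ne m'}}\Big|\int_0^\infty\Gamma(y)\overline{\Gamma(m'y/m)}\,dy\Big|\lesssim\frac{M^2T}k\big(T^{-1/4}+M^{-1/2}\big).\eqno{(1.8)}
$$
\end{lemma}

\begin{proof}
The case $T=1$ is trivial. Let $\Delta$ be the largest power of $2$ not exceeding $\min(T^{1/2},M)$ and put $V=T/\Delta\ge\Delta$. Write $m'=m+ka$ and $s=m'/m=1+ka/m$. Sums over $s$ run over all pairs in (1.8). We need two counts.

First, an interval $I$ of length $1/\Delta$ contains $O(M^2/k\Delta)$ of the ratios $s$. Indeed, put $\delta=\Delta^{-1}+\mathrm{dist}(1,I)$, which we may assume is $O(1)$. There are $O(\delta M/k)$ possible $a\ne0$, and each confines $m$ to $O(M/\delta\Delta)$ values.

Second, $\nu(s)=\#\{|d|<V:\|ds\|\le1/\Delta\}$ satisfies
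$$
\sum_s\nu(s)\lesssim\frac V\Delta\cdot\frac{M^2}k.\eqno{(1.9)}
$$
Taking differences gives $\nu(s)\ll(V/\Delta)\,\#\{0\le d<\Delta:\|ds\|\le2/\Delta\}$, and $d=0$ contributes acceptably. For $d\ge1$ we have $dka=mi+b$ with integers $i$ and $b\ll M/\Delta$. If $i\ne0$, each of the $O(M^2/k)$ triples $(d,a,b)$ allows $\lesssim1$ values of $m$. If $i=0$, there are $\lesssim M/k$ pairs $(d,a)$ and $O(M)$ values of $m$. This proves (1.9).

Now cut $g$ into blocks $g_1,g_2$ of lengths $\Delta,V$, and define $\Gamma_1$ from $g_1$ as in (1.7). With $K_s(z)=\int_\R\Gamma_1(y)\overline{\Gamma_1(sy+z)}\,dy$,
$$
\Big|\int_\R\Gamma(y)\overline{\Gamma(sy)}\,dy\Big|\le\sum_{0\le v,v'<V}|K_s(\Delta(sv-v'))|.\eqno{(1.10)}
$$
The part $y<0$ of the integral is $O(1)$. The values $K_s(z)$ with $|z|>X^\ve\Delta$ are negligible. This leaves $\lesssim V$ points $\Delta(sv-v')$, of which $O(\nu(s))$ lie in any unit interval. The spectrum of $K_s$ lies in $[-2,2]$, so $\sum_{i\in\Z}\sup_{[i,i+1]}|K_s|^2\ll\|K_s\|_2^2$. Hence (1.10) is $\lesssim1+(V\nu(s))^{1/2}\|K_s\|_2$.

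Finally $\widehat\Gamma_1=\Delta\,\widehat g_1\widehat\phi$. By the first count, (1.2) and (1.3),
$$
\sum_s\|K_s\|_2^2=\int_{\frac12\le|\xi|\le2}|\widehat\Gamma_1(\xi)|^2\sum_s|\widehat\Gamma_1(s\xi)|^2\,d\xi\ll\Delta\cdot\Delta^2\frac{M^2}{k\Delta}.
$$
Together with (1.9) and Cauchy's inequality, this bounds the sum in (1.8) by $\lesssim(M^2/k)T\Delta^{-1/2}$.
\end{proof}

\bigskip
\noindent
{\bf 2. Type-II sums}
\medskip

Let $w$ be digital of length $X=2^\lambda$ with $42\mid\lambda$, and set
$$
J=X^{2/21},\qquad L=J^2,\qquad Q=JL.
$$
Let $M,N$ be powers of $2$ with
$$
MN\asymp X,\qquad X^{1/3}\ll M\ll X^{1/2}.\eqno{(2.1)}
$$
Thus $M\gg J^{7/2}$ and $N\gg J^{21/4}$. Put $q_0=M/J$. Let $|\alpha_m|,|\beta_n|\le1$ be supported on the odd integers of $[M,16M)$ and $[N,16N)$ respectively, and write
$$
\cB(F)=\sum_{m,n}\alpha_m\beta_nF(mn).
$$
We shall show that $\cB(w)\lesssim XJ^{-1/2}=X^{20/21}$ apart from certain terms of small conductor. The precise statement is (2.19).

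Fix a smooth $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\tilde r$ denote the least power of $2$ that is at least $r$. Define
$$
\Psi(\theta)=\sum_{r\le J/8}\ \sum_{\substack{b\in\Z\\(b,r)=1}}\psi\big(J\tilde r^2(\theta-b/r)\big).\eqno{(2.2)}
$$
The terms have disjoint supports. So $0\le\Psi\le1$ and $\Psi^{(i)}\ll_iQ^i$, whence $\Psi(\theta)=\sum_i\kappa(i)e(-i\theta)$ with $\kappa(i)\ll_B(1+|i|/Q)^{-B}$. We decompose $w=w^\sharp+w^\flat$ on $\Z$, where
$$
w^\sharp(x)=X\int_0^1\widehat w(\theta)\Psi(q_0\theta)e(\theta x)\,d\theta=\sum_i\kappa(i)w(x-q_0i).\eqno{(2.3)}
$$

\medskip\noindent
{\it Reduction of $\cB(w^\flat)$ to small matrices.}
Cut $w$ into blocks of lengths $q_0$, $Q$, $X/(q_0Q)$. With $F=w_2-\kappa*w_2$,
$$
w^\flat(x)=w_1(x\bmod q_0)\sum_vw_3(v)F(\lfloor x/q_0\rfloor-vQ).\eqno{(2.4)}
$$
Let $Z\asymp X^\ve$ be a power of $2$, put $P=ZQ$, and periodize:
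$$
\Phi(y)=\sum_hF(y+hP)=\sum_{k\bmod P}c(k)e(ky/P).
$$
Here $c(k)=Z^{-1}\widehat w_2(k/P)(1-\Psi(k/P))$, so that
$$
\sum_k|c(k)|^2\le1,\qquad c(k)=0\ \text{ if }\Psi(k/P)=1.\eqno{(2.5)}
$$

Write $m=m_0+q_0j$ with $0\le m_0<q_0$ and $J\le j<16J$. Write $n=n_0+\ell$ with $N-L<n_0<16N$ and $0\le\ell<L$; each $n$ has $L$ such representations. Fix $m_0,n_0$. The factor $w_1(mn\bmod q_0)$ depends on $\ell$ only. Moreover
$$
\lfloor mn/q_0\rfloor=Y_{j,\ell}:=\lfloor z+u\ell\rfloor+j(y+\ell),\qquad (u,y,z)=\Big(\frac{m_0}{q_0},\,n_0,\,\frac{m_0n_0}{q_0}\Big).\eqno{(2.6)}
$$
We have $Y_{j,\ell}-Y_{j,0}\ll Q$, and $F$ decays rapidly beyond the scale $Q$. Up to a negligible error, the sum in (2.4) is therefore $\sum_vw_3(v)\Phi(Y_{j,\ell}-vQ)$, taken over the $Z$ integers $v$ nearest to $Y_{j,0}/Q$. There is one such $v$ in each class modulo $Z$, and it does not depend on $\ell$.

For arbitrary $(u,y,z)\in[0,1)\times\Z/P\Z\times\R/P\Z$ define $Y_{j,\ell}$ as in (2.6), and put
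$$
\cN(u,y,z)=\sup_{|\alpha'_j|,|\beta'_\ell|\le1}\frac1{JL}\Big|\sum_{J\le j<16J}\ \sum_{0\le\ell<L}\alpha'_j\beta'_\ell\,\Phi(Y_{j,\ell})\Big|.
$$
We have shown that
$$
\cB(w^\flat)\ll1+J\sum_{i\bmod Z}\ \sum_{m_0,n_0}\cN\Big(\frac{m_0}{q_0},\,n_0,\,\frac{m_0n_0}{q_0}-iQ\Big).\eqno{(2.7)}
$$

\medskip\noindent
{\it Completing the family.}
Divide the parameter space into the $LP^2$ cells
$[\frac hL,\frac{h+1}L)\times\{y\}\times[h',h'+1)$ with $h,h'$ integers. If $(u,y,z)$ and $(u',y,z')$ lie in one cell, then $\lfloor z+u\ell\rfloor-\lfloor z'+u'\ell\rfloor$ is an integer in $[-2,2]$ that does not depend on $j$. Sorting the $\ell$ by its value gives
$$
\cN(u,y,z)\le\sum_{|i|\le2}\cN(u',y,z'+i).
$$
Hence, with $\E$ denoting the uniform average,
$$
\sum_{\text{cells}}\sup_{\text{cell}}\cN^2\ll LP^2\,\E\,\cN^2.\eqno{(2.8)}
$$

We claim that the number of pairs $(m_0,n_0),(m_0',n_0')$ whose points (2.6) share a cell is
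$$
\lesssim\frac{q_0^2N^2}{LQ^2}.\eqno{(2.9)}
$$
For such a pair $m_0'=m_0+h$ and $n_0'=n_0+Qk$, where $|h|<q_0/L$, $k\ll N/Q$ and
$$
hn_0+Qkm_0'\equiv b\pmod{q_0Q}\quad\text{for some }|b|<q_0 .
$$
Suppose $h\ne0$, and fix $k,m_0'$ in $O(q_0N/Q)$ ways. The nonzero integer $hn_0\ll q_0N/L$ lies in $O(q_0)$ classes modulo $q_0Q$. As $N\ge LQ$, it takes $O(q_0N/LQ)$ values. The divisor bound gives (2.9) in this case.

Suppose $h=0$. Then $km_0\ll q_0N/Q$ lies in $O(1+q_0/Q)$ classes modulo $q_0$. Counting the solutions with $km_0=0$ separately, we get
$$
\lesssim N\Big(q_0+\frac NQ+\frac{q_0N}{Q^2}\Big)
$$
pairs. This is within (2.9), because $q_0N\ge LQ^2$, $q_0^2\gg J^5=LQ$ and $q_0\ge L$. (The middle condition dictates our choice of $J$.)

The shifts $iQ$ only permute the cells. So (2.7)--(2.9) and Cauchy's inequality give
$$
\cB(w^\flat)\lesssim1+X(\E\,\cN^2)^{1/2}.\eqno{(2.10)}
$$

\medskip\noindent
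{\it The complete average.}
Fix a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$ and $\widehat\eta$ supported in $[-1,1]$. By Poisson summation, $\eta_L(\theta)=L^{-1}\sum_{\ell\in\Z}\eta(\ell/L)e(\ell\theta)$ is bounded and vanishes unless $\|\theta\|\le1/L$. Cauchy's inequality in $\ell$ gives
$$
\cN^2\le\frac1{J^2}\sum_{j}\sum_{|a|<15J}|S_{j,a}|,\qquad S_{j,a}=\frac1L\sum_{\ell\in\Z}\eta(\ell/L)\Phi(Y_{j,\ell})\overline{\Phi(Y_{j+a,\ell})}.
$$
The terms $a=0$ contribute $O(1/J)$ to $\E\,\cN^2$. Fix $a\ne0$.

In $L^2(\R/P\Z)$ we have $e(d_0\lfloor t\rfloor/P)=\sum_{d\equiv d_0\,(P)}\tau_d\,e(dt/P)$, where $\tau_d=\int_0^1e(-dt/P)\,dt$ and $\sum_{d\equiv d_0\,(P)}|\tau_d|^2=1$. Thus, with $\xi=u+j$,
$$
S_{j,a}=\sum_{d\in\Z}\ \sum_{k\bmod P}\tau_d\,c(k+d)\overline{c(k)}\,e\Big(\frac{dz+(dj-ka)y}P\Big)\eta_L\Big(\frac{d\xi-ka}P\Big).
$$
Put $\nu(b)=\sum_{ka\equiv b\,(P)}|c(k)|^2$. Parseval's identity in $(y,z)$, followed by Cauchy's inequality over the $k$ with $ka\equiv b$, yields
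$$
\E_{y,z}|S_{j,a}|^2\ll\sum_d|\tau_d|^2\sum_{b\bmod P}\nu(b)\nu(b+da)\,1_{\left[\left\|\frac{d\xi-b}P\right\|\le\frac1L\right]}.\eqno{(2.11)}
$$
Now average over $u$ and $j$, so that $\xi$ is uniform on $[J,16J)$. The indicator has mean $\ll L^{-1}+Z(1+|d|)^{-1}$. Hence the terms $|d|\ge L$ contribute $\lesssim(a,P)/L$.

Consider next the terms with $|d|<L$ and $\Delta\le1+|d|<2\Delta$. The indicator vanishes unless $\|b/P\|$ and $\|(b+da)/P\|$ are both $O(\Delta/L)$. Since $da\ll P$, each class $da\bmod P$ occurs $O(1)$ times. These terms therefore contribute
$$
\lesssim\frac1\Delta\Big(\sum_{\|b/P\|\ll\Delta/L}\nu(b)\Big)^2\ll\Big(\sum_k\frac{|c(k)|^2}{(1+L\|ka/P\|)^{1/2}}\Big)^2 .
$$
Sum over dyadic $\Delta$, take square roots and sum over $a$. As $P$ is a power of $2$, $\sum_{0<a<15J}(a,P)^{1/2}\ll J=L^{1/2}$. We obtain
$$
\E\,\cN^2\lesssim\frac1J+\frac1J\sum_k|c(k)|^2\sum_{0<a<15J}(1+L\|ka/P\|)^{-1/2}.\eqno{(2.12)}
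$$

The inner sum is $O(1)$ whenever $c(k)\ne0$. To see this, write $k/P=b/r+\delta$ with $(b,r)=1$, $r\le30J$ and $|\delta|\le1/(30Jr)$. If $r\nmid a$ then $\|ka/P\|\ge\frac12\|ab/r\|$, and these $a$ contribute $\ll(J+r)L^{-1/2}\ll1$. The multiples of $r$ contribute
$$
\ll\min\big(J/r,\ (Jr^2|\delta|)^{-1/2}\big).
$$
By (2.2) and (2.5), either $r>J/8$ or $|\delta|>1/(4Jr^2)$, so this is $O(1)$ as well. Thus $\E\,\cN^2\lesssim1/J$, and by (2.10)
$$
\cB(w^\flat)\lesssim XJ^{-1/2}.\eqno{(2.13)}
$$

\medskip\noindent
{\it The structure of $w^\sharp$.}
Modulo $1$, every rational is uniquely $a/r+b/q$ with $r$ odd, $q$ a power of $2$ and $(a,r)=(b,q)=1$. After multiplication by $q_0$ its denominator is $r\max(1,q/q_0)$. Put $R=\tilde r$. Then $\Psi(q_0\theta)$ is the periodization of the sum of the bumps $\psi(H_0(\theta-a/r-b/q))$ with
$$
R\max(1,q/q_0)\le J/8,\qquad H_0=MR^2\max(1,q/q_0)^2<X.
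$$
Write $\psi(H_0\delta)=\sum_H\psi_H(H\delta)$, summed over the powers of two $H_0\le H\le X$. Here $\psi_X=\psi$, and $\psi_H(\xi)=\psi(\xi)-\psi(2\xi)$ for $H<X$. Summing over $b$ produces the Ramanujan sum $c_q$. So $w^\sharp$ is the sum over $q,H,r,a$ of the pieces
$$
\frac1H\sum_{x'}w(x')\,e\Big(\frac{a(x-x')}r\Big)\,c_q(x-x')\,\check\psi_H\Big(\frac{x-x'}H\Big).\eqno{(2.14)}
$$
Put $G=H/q$ and $T=X/H$. There are $O(\lambda^3)$ triples $(R,q,H)$, and they satisfy
$$
R\le J,\qquad Rq\le M,\qquad T\ll N/R^2,\qquad G\ge JR^2.\eqno{(2.15)}
$$

Cut the digital function $w(x)e(-ax/r)$ into blocks $v_1,v_2,g$ of lengths $q,G,T$. Set
$$
\omega=\int_\R\frac{|\widehat v_2(\xi/G)|}{1+\xi^2}\,d\xi,\qquad\phi(y)=\frac1\omega\int_\R\widehat v_2(\xi/G)\psi_H(\xi)e(\xi y)\,d\xi
$$
(if $\omega=0$ the piece vanishes). The function $\widehat v_2(\xi/G)$ has spectrum in $[-1,1]$, so it equals its convolution with a fixed Schwartz function. All its derivatives are therefore $O(\omega)$ on $[-2,2]$, and $\phi$ satisfies the hypotheses of Lemma 4. With $\Gamma$ as in (1.7), the piece (2.14) equals
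$$
\omega\,e(ax/r)\,\frac1q\sum_{0\le u<q}v_1(u)c_q(x-u)\,\Gamma\Big(\frac{x-u}H\Big).
$$
Since $\sum_{u\bmod q}|c_q(u)|=q$ and $\Gamma'\ll1$, this is $\omega\,(W(x)+O(1/G))$, where
$$
W(x)=e(ax/r)f(x)\Gamma(x/H).
$$
Here $f=1$ if $q=1$. Otherwise $f(x)=\frac12(v_1(x)-v_1(x+q/2))$, with arguments taken modulo $q$. In both cases $f$ satisfies the hypotheses of Lemma 3.

We have $\widehat v_2(\theta)=\widehat{w'}(\theta+aq/r)$, where $w'$ is the corresponding block of $w$. Applying Lemma 2 to $w'(x)e(-\xi x/G)$ gives, for each triple $(R,q,H)$,
$$
\sum_{r,a}\omega\ll E^{1/2},\qquad\text{where } E=(1+R^4/G)^{5/6}\ll R^{5/6}.\eqno{(2.16)}
$$
In particular the errors $O(\omega/G)$ contribute $\lesssim X/J$ to $\cB(w^\sharp)$.

\medskip\noindent
{\it The bilinear form of $W$.}
For odd $x$ expand $f(x)=\sum_{\chi\bmod q}\tilde f(\chi)\chi(x)$. Then $\sum_\chi|\tilde f(\chi)|^2\chi(s)=\rho(s)$, with $\rho$ as in Lemma 3. Let $\tilde\Gamma(t)=\int_0^\infty\Gamma(y)y^{-1/2+it}dy$. By Plancherel, $\int|\tilde\Gamma|^2\ll T$. Integration by parts gives $\tilde\Gamma(t)\ll_BT^{1/2}(T/|t|)^B$. With $T'=TX^\ve$, Mellin inversion gives
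$$
\cB(W)\ll1+H^{1/2}\sum_{\chi\bmod q}\int_{-T'}^{T'}|\tilde f(\chi)\tilde\Gamma(t)D(\chi,t)|\,dt,\eqno{(2.17)}
$$
where
$$
D(\chi,t)=\sum_{m,n}\alpha_m\beta_n\chi(mn)(mn)^{-1/2-it}e(amn/r).
$$
The matrix $(e(auv/r))_{u,v\bmod r}$ has norm $r^{1/2}$. Hence $|D|^2\le rD_\alpha D_\beta$, where
$$
D_\alpha(\chi,t)=\sum_{u\bmod r}\Big|\sum_{m\equiv u\,(r)}\alpha_m\chi(m)m^{-1/2-it}\Big|^2
$$
and $D_\beta$ is defined in the same way. By Cauchy's inequality, $|\cB(W)|^2\ll1+HrI_1I_2$ with
$$
I_1=\int_\R|\tilde\Gamma(t)|^2\sum_\chi D_\alpha\,dt,\qquad I_2=\sum_\chi|\tilde f(\chi)|^2\int_\R\eta(t/T')D_\beta\,dt.
$$

Put $\sigma=T^{-1/4}+M^{-1/2}$. Orthogonality of characters, Plancherel and Lemma 4 with $k=qr\le M$ give
$$
I_1\ll q\sum_{m\equiv m'\,(qr)}\Big|\int_0^\infty\Gamma(my)\overline{\Gamma(m'y)}\,dy\Big|\lesssim\frac{MT}r\Big(\frac{rq}M+\sigma\Big).
$$
Next, with $n,n'$ odd and $\bar n$ the inverse of $n$ modulo $q$,
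$$
I_2\ll\frac{T'}N\sum_{\substack{n\equiv n'\,(r)\\ n-n'\ll N/T'}}|\rho(n'\bar n)|.
$$
Write $n'=n+rb$ with $b\ne0$, and fix $s\equiv n'\bar n\pmod q$. Then $rb\equiv(s-1)n\pmod q$. So $d=(s-1,q)$ divides $b$, and $b$ determines $n$ modulo $q/d$. Each $s$ thus arises from $O(N^2/T'rq)$ pairs, and Lemma 3 gives
$$
I_2\lesssim\frac Nr\Big(\frac{rT}N+q^{-1/3}\Big).
$$
Combining the two bounds,
$$
\frac{|\cB(W)|^2}{X^2}\lesssim\frac RG+\frac{q^{2/3}}M+\frac{T\sigma}N+\frac\sigma{Rq^{1/3}}.\eqno{(2.18)}
$$

In view of (2.16), we want $E$ times this to be $\lesssim 1/J$. By (2.15), the first three terms multiplied by $E$ are respectively
$$
\ll R^2/G,\qquad\ll R^{1/6}M^{-1/3},\qquad\ll N^{-1/4}+M^{-1/2},
$$
and each of these is $O(1/J)$. The fourth gives $\ll ER^{-1}(qT)^{-1/4}+M^{-1/2}$, which is $O(1/J)$ if $qT\ge J^4$. If $qT<J^4$, then $G=X/qT>R^4$ and $E\ll1$, so it is still $O(1/J)$ provided $R^4qT\ge J^4$.

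Call a piece \emph{exceptional} if $R^4qT<J^4$. Recalling (2.13), we have proved that
$$
\cB(w)\lesssim XJ^{-1/2}+\sum_{\text{exceptional}}\omega\,|\cB(W)|,\qquad\sum_{\text{exceptional}}\omega\lesssim1.\eqno{(2.19)}
$$
By scaling, (2.19) also holds for coefficients $\alpha_m,\beta_n\lesssim1$.

\bigskip
\noindent
{\bf 3. Type-I sums and conclusion}
\medskip

We use (0.5) in the following standard form. For any character $\chi\bmod k$, real $t$ and $y\ge1$,
$$
\begin{aligned}
\sum_{n\le y}\mu(n)\chi(n)n^{-it}&\ll y^{7/8}\big(ky(2+|t|)\big)^\ve,\\
\sum_{n\le y}\chi(n)n^{-it}&\ll y^{7/8}\big(ky(2+|t|)\big)^\ve+\frac{\delta_\chi\,y}{1+|t|},
\end{aligned}\eqno{(3.1)}
$$
where $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. Indeed, Littlewood's argument with the Borel-Carath\'eodory and three circles theorems (as in [T, \S14.2]) gives $L(s,\chi)^{\pm1}\ll(k(2+|\mathrm{Im}\,s|))^\ve$ for $\mathrm{Re}\,s\ge\frac78+\ve$, away from the pole. Perron's formula then gives (3.1).

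We shall also use an elementary remark.
$$
\begin{gathered}
\text{$d\mid x_1\cdots x_h$ if and only if $d=d_1\cdots d_h$ with $d_i\mid x_i$ and}\\
\text{$(x_i/d_i,\,d_{i+1}\cdots d_h)=1$ for all $i$; the $d_i$ are then unique.}
\end{gathered}\eqno{(3.2)}
$$
(Necessarily $d_1=(x_1,d)$, and one continues by induction.)

To prove Theorem 1, split the sum according to the power of $2$ dividing $n$ and the position of its leading digit. After removing that power of $2$ and adding leading zeros, we may assume that $42\mid\lambda$ and that $w$ is supported on odd integers $x\ge2^{-42}X$.

The Liouville function is the convolution of $\mu$ with the indicator of the squares, and the squares $k^2\ge J$ contribute $O(XJ^{-1/2})$ trivially. It therefore suffices to bound $\sum_x(h*\mu)(x)w(x)$, where $h$ is the indicator either of $\{1\}$ or of the squares less than $J$.

Put $U=X^{1/3}$ and split $\mu=\mu_<+\mu_\ge$ at $U$. Vaughan's identity is
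$$
\mu=2\mu_<-\mu_<*\mu_<*1+\mu_\ge*\mu_\ge*1.\eqno{(3.3)}
$$
The function $h*\mu_<$ vanishes on the support of $w$. We convolve the other two terms with $h$ and break them into $O(\lambda^4)$ convolutions $f_1*f_2*f_3*f_4$. Here $f_1,\dots,f_4$ are the restrictions of $h,\mu,\mu,1$ to the odd integers of dyadic ranges $[D_i,2D_i)$. The convolutions from the middle term of (3.3) with $D_1D_2D_3\le X^{1/2}/8$ make up the type-I sum.

In all other cases we may assume $D_1D_2D_3D_4\asymp X$, and then $D_4\ll X^{1/2}$. Moreover some subproduct $M$ of the $D_i$ satisfies (2.1), with $N$ the complementary product. For the last term of (3.3) take $M=\min(D_2,D_3)$. For the middle term take $M=D_4$ if $D_4\ge U$, and $M=D_1\max(D_2,D_3,D_4)$ otherwise. So (2.19) applies.

\medskip\noindent
{\it The exceptional pieces.}
Let $\alpha*\beta=f_1*\cdots*f_4$ and let $W$ be exceptional, so that $rqT\le J^4$. By (2.17) and Cauchy's inequality,
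$$
|\cB(W)|^2\ll1+X\sum_{\chi\bmod q}\int_{-T'}^{T'}|D(\chi,t)|^2dt.
$$
Sort the integers $x=mn$ by $d=(x,r)$. For each $d$, expand $e(ax/r)$ in the characters modulo $r/d$ of $x/d$; the coefficients have $\ell^2$-norm $1$. Using Cauchy's inequality and (3.2),
$$
|\cB(W)|^2\lesssim1+X\max_{d=d_1d_2d_3d_4\mid r}\ \sum_{\chi\bmod qr/d}\int_{-T'}^{T'}|C_1C_2C_3C_4|^2dt,\eqno{(3.4)}
$$
where
$$
C_i=\sum_{(y,\,d_{i+1}\cdots d_4)=1}f_i(d_iy)\chi(y)(d_iy)^{-1/2-it}.
$$
Trivially $C_1\ll1$. We have $\mu(d_iy)=\mu(d_i)\mu(y)1_{[(y,d_i)=1]}$, and coprimality conditions can be absorbed in the character. So (3.1) gives
$$
C_2\lesssim D_2^{3/8},\qquad C_3\lesssim D_3^{3/8},\qquad C_4\lesssim D_4^{3/8}+\frac{\delta_\chi D_4^{1/2}}{1+|t|}.
$$
We use these bounds for the factors belonging to $N$. To the product of the factors belonging to $M$ we apply the mean value theorem [Mo, Theorem 6.4]:
$$
\sum_{\chi\bmod k}\int_{-T'}^{T'}\Big|\sum_{y\le Y}a_y\chi(y)y^{-it}\Big|^2dt\ll(kT'+Y)\sum|a_y|^2 .
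$$
If the term with $\delta_\chi$ occurs, we instead bound $C_1,C_2,C_3$ pointwise in that term. The sum over $\chi$ in (3.4) is then
$$
\lesssim(J^4+M)N^{3/4}+D_4(X/D_4)^{3/4}\ll J^4X^{1/2}+X^{7/8}\ll X/J.
$$
Hence $\cB(W)\lesssim XJ^{-1/2}$. By (2.19), every type-II sum is $\lesssim XJ^{-1/2}$.

\medskip\noindent
{\it The type-I sum.}
This is $\sum_mb(m)\sum_nw(mn)$, where $b$ is the sum of the $f_1*f_2*f_3$ with $D_2,D_3<U$ and $D_1D_2D_3\le X^{1/2}/8$. Thus $b(m)\lesssim1$, and $b$ is supported on odd $m<X^{1/2}$. Detecting divisibility by $m$ with additive characters gives
$$
\sum_mb(m)\sum_nw(mn)=X\sum_{\substack{r<X^{1/2}\\ r\text{ odd}}}b_r\sumstar_{a\bmod r}\widehat w(a/r),\qquad b_r=\sum_{r\mid m}\frac{b(m)}m.\eqno{(3.5)}
$$
Clearly $b_r\lesssim1/r$. We claim that also $b_r\lesssim X^{-1/16}$.

Write $m=k^2x_2x_3$ and fix $k$. The condition $r\mid m$ says that $r/(r,k^2)$ divides $x_2x_3$, and we separate the variables by (3.2). This leaves products of two sums $\sum\mu(x)/x$, each under a divisibility and a coprimality condition. By (3.1), such a sum over $[D,2D)$ is $\lesssim D^{-1/8}$. Over $x<U$ it is $\lesssim U^{-1/8}$, since the full series converges to $0$. We sum over all $D_2,D_3<U$ and subtract the ranges with $D_1D_2D_3>X^{1/2}/8$. This gives
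$$
b_r\lesssim\sum_kk^{-2}\big(U^{-1/4}+(X^{1/2}/k^2)^{-1/8}\big)\ll X^{-1/16},
$$
as claimed. By Lemma 2, the sum (3.5) is
$$
\lesssim X\max_{1\le R\le X^{1/2}}\min(R^{-1},X^{-1/16})\,(1+R^4/X)^{5/12}\ll X^{15/16}.
$$
Since $\frac{15}{16}<\frac{20}{21}$ and $\ve$ is arbitrary, Theorem 1 follows.

\bigskip

We turn to Theorem 2, and make no further use of (0.5). Even $n$ contribute $O(\log x)$. Split $[1,x]$ into $O(\log x)$ dyadic intervals, and let $w$ be $(-1)^{s(n)}$ restricted to the odd integers of one of them. As before, we regard $w$ as digital of length $X\ll x$ with $42\mid\lambda$, supported on $n\gg X$.

The $j$-th factor in (1.1) has modulus $|\sin\pi2^j\theta|$ or $\frac12$. Since $|\sin u\sin2u|\le4/\sqrt{27}<2^{-1/3}$, every block $w'$ of $w$ of length $Y$ satisfies
$$
\|\widehat{w'}\|_\infty\ll Y^{-1/6}.\eqno{(3.6)}
$$
We use Vaughan's identity
$$
\Lambda=\Lambda_<+\mu_<*\log-\mu_<*\Lambda_<*1+\mu_\ge*\Lambda_\ge*1
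$$
with $U=X^{1/3}$, and divide the last two terms into type-I and type-II sums as above, with $D_1=1$.

In an exceptional piece, $G/R^4=X/(R^4qT)>J^{13/2}$. Cut the block of length $G$ into blocks of lengths $R^4$ and $G/R^4$. Applying Lemma 2 to the first and (3.6) to the second improves (2.16) to $\sum_{r,a}\omega\ll J^{-13/12}$. So the trivial bound $\cB(W)\lesssim X$ suffices in (2.19), and every type-II sum is $\lesssim XJ^{-1/2}$.

The term $\mu_<*\log$ is of type I. There we write $\log n=\log mn-\log m$ and remove $\log mn$ by partial summation. This replaces $w$ by its restrictions to dyadic intervals, which still satisfy (3.6). By (3.5) with $b_r\lesssim1/r$, Lemma 2 and (3.6), each type-I sum is
$$
\lesssim X\max_{1\le R\le X^{1/2}}R^{-1}\min\big(R^2X^{-1/6},\,(1+R^4/X)^{5/12}\big)\ll X^{11/12}.
$$
This proves Theorem 2.

\begin{thebibliography}{K-K-V}

\bibitem[B-S]{BS} W.~Banks, I.~Shparlinski, \emph{Sums with the M\"obius function twisted by characters with powerful moduli}, arXiv:1801.10276.

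\bibitem[B]{B} J.~Bourgain, \emph{Moebius-Walsh correlation bounds and an estimate of Mauduit and Rivat}, J. Anal. Math. 119 (2013), 147--163; arXiv:1109.2784.

\bibitem[Bu]{Bu} D.~Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. 12 (1962), 179--192.

\bibitem[F-M]{FM} E.~Fouvry, C.~Mauduit, \emph{Sommes des chiffres et nombres presque premiers}, Math. Ann. 305 (1996), 571--599.

\bibitem[Gr]{Gr} B.~Green, \emph{On (not) computing the M\"obius function using bounded depth circuits}, Combin. Probab. Comput. 21 (2012), 942--951.

\bibitem[K-K-V]{KKV} G.~Kalai, M.~Kumar, B.~L.~Volk, \emph{M\"obius-pseudorandomness for algebraic circuits}, arXiv:2611.21201.

\bibitem[L]{L} B.~Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem[M-R]{MR} C.~Mauduit, J.~Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. 171 (2010), 1591--1646.

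\bibitem[M-R2]{MR2} C.~Mauduit, J.~Rivat, \emph{La somme des chiffres des carr\'es}, Acta Math. 203 (2009), 107--148.

\bibitem[Ma]{Ma} J.~Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019), 127--218.

\bibitem[Mo]{Mo} H.~L.~Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem[M-S]{MS} C.~M\"ullner, L.~Spiegelhofer, \emph{Normality of the Thue-Morse sequence along Piatetski-Shapiro sequences, II}, arXiv:1511.01671.

\bibitem[O]{O} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\mathrm{Re}\,s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem[P]{P} A.~Pozdnyakov, \emph{On (not) learning the M\"obius function}, arXiv:2604.23427.

\bibitem[T]{T} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

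\end{document}
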